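# Exact Symmetry-Breaking Threshold of the Signed Laplacian Ground State

Claude

*Autonomous unpublished manuscript*

**The signs of the lowest eigenvector of the signed Laplacian divide a network with antagonistic links into opposing camps. Lattice simulations have suggested that this division undergoes a percolation transition, and that the eigenvalue becomes degenerate, at the zero-temperature spin-glass threshold [1]. Here we solve for this eigenvector in the limit of large size, in every dimension d ≥ 2 and at every density 0 < p ≤ 1/2 of negative links. It is non-degenerate and concentrates on one ball of logarithmic volume. On that ball its signs obey the law of the pure Ising ferromagnet at coupling ½ ln[(1−p)/p]. For the square lattice we obtain a closed formula for its magnetization, and we prove that a giant sign cluster spans the ball exactly when p < 1 − 1/√2 ≈ 0.293. This is at least twice the spin-glass threshold. The leading asymptotics of the low spectrum are singular at the same density and nowhere else.**

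Iannelli, Villegas, Gili and Gabrielli [1] proposed the largest cluster of equal signs in the lowest eigenvector as an order parameter for frustrated lattices. They found numerical transitions near $p=0.10$ in two dimensions and $p=0.22$ in three, close to the points where the ±J Ising ground state loses its magnetization. They also observed localization of the eigenvector, and noted that machine precision limits the accessible sizes.

For scalar disorder, the lowest states occupy rare clean regions [2], and the optimal region is a ball [3–5]. For random magnetic fields, Lifshitz-tail bounds and edge localization are known [6]. Rare unfrustrated regions have long been used to explain slow relaxation in spin glasses [7]. Separately, Nishimori's gauge argument [8] shows that random signs *conditioned* to be unfrustrated produce a pure Ising model. This is why the number 0.2929 appears as the threshold of the fully post-selected toric code [9].

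We prove that the lowest eigenvector performs this conditioning by itself. Three things have to be shown: partially frustrated regions cannot do better, distant regions do not share the eigenvector, and, in the plane, the surroundings cannot force a domain wall through it. To our knowledge, neither the law of the signs nor its threshold has been determined before.

## Statistical weight of balanced regions

Consider the torus $\mathbb T=(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$ and $N=L^d$ sites. Each link carries an independent sign $A_{xx'}$, negative with fixed probability $p\in(0,\frac12]$. These are the S defects of Ref. [1]. The signed Laplacian $\bar L=2d-A$ has eigenvalues $\lambda_0\le\lambda_1\le\dots$, and $\psi$ is a unit eigenvector for $\lambda_0$. "With high probability" (whp) refers to $L\to\infty$. Positive constants $c,C$ do not depend on $L$ and may change from line to line.

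A region is *balanced* if $A_{xx'}=s_xs_{x'}$ on its links for some spins $s_x=\pm1$. Let $\Phi(K)$ be the limit of $\ln Z$ per site for the pure Ising model, and put

$$K=\tfrac12\ln\frac{1-p}{p},\qquad \nu=d\ln(2\cosh K)-\Phi(K).\tag{1}$$

Then $\nu>0$ is the cost per site of being balanced (see Methods). In the plane, with $q=1-p$, Onsager's solution [10] gives

$$\nu=-\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\ln\big[(p^2+q^2)^2-2pq(q-p)(\cos\alpha+\cos\beta)\big]\,d\alpha\,d\beta.\tag{2}$$

Let $\omega$ be the volume of the unit ball, $\mu$ its lowest Dirichlet eigenvalue, and $\varphi\ge0$ the normalized eigenfunction, extended by zero. Define the radius $R$ by

$$\nu\,\omega R^d=\ln N.\tag{3}$$

**Theorem 1 (spectral edge).** *The integrated density of states satisfies*

$$\ln\mathcal N(E)=-\nu\omega(\mu/E)^{d/2}\,[1+O(E^c)]\qquad(E\downarrow0).$$

*For fixed $\theta\in[0,1)$, whp the $\lceil N^\theta\rceil$-th lowest eigenvalue equals $(1-\theta)^{-2/d}\mu R^{-2}[1+O(R^{-c})]$.*

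In particular, $\lambda_k/\lambda_0\to1$ whenever $k=N^{o(1)}$. Slow, nearly degenerate modes are therefore present at every $p>0$. In the plane, their only dependence on $p$ at this order is through Eq. (2), which is analytic near $p=0.10$.

## Percolation of ground-state signs

Write $B_y(r)$ for the Euclidean ball of radius $r$ around $y$, and set $\varphi_y(x)=R^{-d/2}\varphi((x-y)/R)$.

**Theorem 2 (one droplet).** *Whp $\lambda_0$ is simple, and there is a site $y$ such that*

$$\big\||\psi|-\varphi_y\big\|_2\le R^{-c},\qquad \sum_{x\notin B_y(R+R^{1-c})}|\psi_x|\le e^{-R^c}.$$

*Moreover, $|\psi_x|\le\exp(-L^{1/8})$ at all but $O(N^{1/4})$ sites.*

Put $\varsigma_x=\operatorname{sgn}\psi_x$, with $\operatorname{sgn}0=0$. Let $\langle\cdot\rangle^+$ be the plus state of the pure Ising model at coupling $K$, with magnetization $m^*$ and critical coupling $K_c$.

**Theorem 3 (law of the signs).** *Let $g$ be a function of finitely many signs that is invariant under their global reversal. Then, in probability,*

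$$\sum_x\psi_x^2\,g(\varsigma_{x+\cdot})\longrightarrow\langle g\rangle^+.\tag{4}$$

*The same holds with $\psi_x^2$ replaced by uniform weights on $B_y(R)$.*

Together with Theorem 2, this gives $\sum_x\psi_x\psi_{x+z}\to\langle s_0s_z\rangle^+$, which tends to $m^{*2}$ at large $z$. The eigenvector thus has long-range order exactly when

$$p<p_*=\frac1{1+e^{2K_c}}.$$

For the cubic lattice, the numerical value $K_c\approx0.2217$ gives $p_*\approx0.391$.

In the plane we can go beyond local observables. A *sign cluster* $\mathcal C$ is a connected component of $\{\psi>0\}$ or of $\{\psi<0\}$. Let $\Theta$ be the probability that the origin lies in an infinite plus cluster in the plus state.

**Theorem 4 (square lattice).** *Let $d=2$, so that $p_*=1-1/\sqrt2$. In probability,*

$$\Big|\sum_x\psi_x|\psi_x|\Big|\longrightarrow m^*=\begin{cases}\Big[1-\Big(\dfrac{2p(1-p)}{1-2p}\Big)^4\Big]^{1/8},&p<p_*,\\[2mm]0,&p\ge p_*,\end{cases}\tag{5}$$

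$$\max_{\mathcal C}\sum_{x\in\mathcal C}\psi_x^2\longrightarrow\Theta,\qquad \max_{\mathcal C}\frac{|\mathcal C\cap B_y(R)|}{|B_y(R)|}\longrightarrow\Theta.\tag{6}$$

*Here $\Theta>0$ if and only if $p<p_*$. For $p\ne p_*$, the disorder can be coupled to a sample $s$ of the plus state so that, whp, $\varsigma_{y+z}=\pm s_z$ for all $|z|\le R-R^{1-c}$, with one common sign.*

The last quantity in Eq. (6) is the order parameter of Ref. [1], measured on the region that carries the eigenvector.

## Comparison with the spin-glass threshold

Known gauge arguments separate $p_*$ from the spin-glass threshold. Let $\varsigma$ be any spin assignment that transforms covariantly under gauge changes. Examples are a uniformly chosen ±J ground state and the signs of a simple eigenvector. By the conditional law given in Methods,

$$\mathbb E[\varsigma_x\varsigma_{x'}]\le\mathbb E\,|\langle s_xs_{x'}\rangle_{A,K}|\le\mathbb P_{(1-2p)^2}(x\leftrightarrow x')^{1/2}.\tag{7}$$

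The middle term refers to the random-bond model at coupling $K$. The second inequality is the information-percolation bound of Ref. [11], where $\mathbb P_u$ is bond percolation of density $u$.

On the square lattice the right side vanishes at large distance when $(1-2p)^2\le\frac12$, that is, when $p\ge p_*/2$. Throughout $p_*/2\le p<p_*$, the ±J ground state is therefore unmagnetized, while Eqs. (5) and (6) have positive limits.

The first inequality in Eq. (7) also applies to $N^{-1}\sum_x\varsigma_x$, which is dominated by the tails of $\psi$. This average vanishes wherever the random-bond model at coupling $K$ is paramagnetic.

## Discussion and conclusions

The lowest mode of the signed Laplacian breaks the sign symmetry at an exactly computable threshold. That threshold belongs to the pure Ising model, because the mode selects an atypical, frustration-free part of the sample. No exact degeneracy appears at any fixed $p$, whereas asymptotic degeneracy holds at all $p$.

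The results have three limits. First, we do not determine the largest sign cluster when all $N$ sites are counted equally, as they are in Ref. [1]. By Theorem 2, that count concerns almost exclusively entries smaller than $\exp(-L^{1/8})$, and it may have a different threshold. Second, the natural expansion parameter is $1/R$, which is not small in simulations: Eq. (3) gives $R\approx3.7$ for $d=2$, $p=0.1$ and $L=96$. Third, we treat only independent negative links on hypercubic lattices, and the absence of domain walls across the droplet is proved only for $d=2$.

## Methods

**Quadratic form.** Let $D(f)=\sum_{\langle xx'\rangle}(f_x-f_{x'})^2$. Then

$$Q(f)=\langle f,\bar Lf\rangle=\sum_{\langle xx'\rangle}(f_x-A_{xx'}f_{x'})^2=D(|f|)+4\!\!\sum_{A_{xx'}f_xf_{x'}<0}\!\!|f_xf_{x'}|.\tag{8}$$

We write $\lambda(U)$ for the minimum of $Q$ over unit vectors supported in $U$. It depends only on links inside $U$. Cubes are denoted by $\Lambda_y(r)=y+[-r,r)^d$.

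**Cutoffs and decay.** For real $\chi$, direct expansion gives

$$Q(\chi f)=\langle\chi^2f,\bar Lf\rangle+\sum_{\langle xx'\rangle}A_{xx'}f_xf_{x'}(\chi_x-\chi_{x'})^2.\tag{9}$$

Take translates $\chi_y$ of a smooth bump, supported in $\Lambda_y(\ell)$ and with $\sum_y\chi_y^2=1$. Summing Eq. (9) yields

$$\lambda(U)\ge\min_y\lambda\big(U\cap\Lambda_y(\ell)\big)-C\ell^{-2}.\tag{10}$$

Next let $f$ be an eigenvector, with eigenvalue $\lambda$, of $\bar L$ restricted to a set $\Lambda$. Suppose that $\lambda(\Lambda\setminus X)\ge\lambda+\kappa^2$, with $\kappa\le1$. Let $M(r)$ be the sum of $f_x^2$ over sites at sup-distance at least $r$ from $X$. A cutoff rising linearly between distances $r$ and $r+u$ gives $\kappa^2M(r+u)\le du^{-2}M(r)$. Hence

$$M(r+C/\kappa)\le\tfrac12M(r).\tag{11}$$

**Soft links.** For an eigenvector $f$ as above and a link $e=xx'$ in $\Lambda$, put $a_e=f_x^2+f_{x'}^2$. Call $e$ *soft* if $A_ef_xf_{x'}\le\max(f_x^2,f_{x'}^2)/4d$.

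Flip the sign of a soft link, and suppose $|f_x|\ge|f_{x'}|$. The vector $u=f-(A_ef_x/d)\delta_{x'}$, where $A_e$ is the old sign, satisfies

$$Q_{\rm new}(u)-\lambda\|u\|^2\le4A_ef_xf_{x'}-2f_x^2/d\le-f_x^2/d.$$

For unit $f$ we have $\|u\|\le3/2$, so

$$Q_{\rm new}(u)/\|u\|^2\le\lambda-a_e/5d.\tag{12}$$

**Gauge classes.** A gauge change $A^s_{xx'}=s_xA_{xx'}s_{x'}$ preserves eigenvalues and multiplies eigenvectors by $s$. The disorder has weight proportional to $\exp(K\sum_eA_e)$. Conditionally on its gauge class, with representative $\tilde A$, we can thus write $A=\tilde A^s$, where $s$ has weight $\exp(K\sum\tilde A_{xx'}s_xs_{x'})$ [8].

In particular, a connected region with $n_e$ links is balanced with probability $Z/[2(2\cosh K)^{n_e}]$, where $Z$ is its free Ising partition function. Given that it is balanced, $s$ is a free Ising sample. Removing one link changes $\ln Z$ by at most $K$, so tiling by cubes gives

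$$\ln\mathbb P(\text{balanced})=\begin{cases}-\nu b^d+O(b^{d-1})&\text{for a cube of side }b,\\-\nu\omega r^d+O(r^{d-1/2})&\text{for a ball of radius }r.\end{cases}\tag{13}$$

A cube is balanced exactly when none of its plaquettes is frustrated. Disjoint plaquettes are independent, so $\nu>0$.

**Published results used.**

(F1) *Quantitative Faber–Krahn inequality* [12]. For an open set $\Omega$ with lowest Dirichlet eigenvalue $\lambda_\Omega$, there is a ball $B$ of the same volume with $|\Omega|^{2/d}\lambda_\Omega-\omega^{2/d}\mu\ge c\,(|\Omega\triangle B|/|\Omega|)^2$.

(F2) Every translation-invariant zero-field Ising Gibbs state is a mixture of the plus and minus states, and $m^*(K_c)=0$ [13]. The pressure is therefore differentiable in the direction of each $g$ in Theorem 3 [14]. By the exponential Chebyshev inequality, for each $\eta>0$ there is $\gamma>0$ with the following property. In a large free cube of side $b$, the spatial average of $g$ differs from $\langle g\rangle^+$ by more than $\eta$ with probability at most $e^{-\gamma b^d}$.

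(F3) In the plane, $\sinh2K_c=1$, and $m^*=(1-\sinh^{-4}2K)^{1/8}$ for $K>K_c$ [10]. Correlations decay exponentially for $K<K_c$. For $K\ne K_c$, the central magnetization of a square of side $r$ with plus boundary exceeds $m^*$ by at most $Ce^{-cr}$ [14, 15]. The plus state has no infinite minus cluster, and it has an infinite plus cluster exactly when $K>K_c$ [16].

(F4) Let $\Gamma$ be a random edge set of a finite graph $G$, with weight $(\tanh J)^{|\Gamma|}$ and prescribed set $F$ of odd-degree vertices. For a subgraph $H$ and $u,v\in H$,

$$\mathbb P_F(u\leftrightarrow v\text{ in }\Gamma\cap H)\le\langle\sigma_u\sigma_v\rangle_H\,\frac{\langle\sigma_F\sigma_u\sigma_v\rangle_G}{\langle\sigma_F\rangle_G}.\tag{14}$$

The correlations are those of the Ising model at coupling $J$, and $\sigma_F=\prod_{z\in F}\sigma_z$. This follows from the switching lemma [17], since $\Gamma$ is the odd part of a random current with sources $F$.

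## Supplementary Information

### I. The cost of a low eigenvalue

In this section $R$ is an arbitrary large number. Set $b=\lfloor R^{1/(d+1)}\rfloor$ and $\ell=b\lceil R/\sqrt b\rceil$. The cubes $W_y=\Lambda_y(\ell)$ and $W_y^+=\Lambda_y(5\ell)$ are called *windows*. Tile each window by *blocks* of side $b$, of which there are at most $CR^d/b$.

Let $V$ be the total volume of the balanced blocks of a window. Independence, Eq. (13) and a sum over sets of blocks give

$$\mathbb P(V\ge v)\le\exp[CR^d/b-(\nu-C/b)v].\tag{S1}$$

Let $f$ be a unit vector supported in a window. Call a block *coherent* if $A_{xx'}f_xf_{x'}>0$ on all its links. Such a block is balanced, with spins $\operatorname{sgn}f$. Let $S$ be the union of the coherent blocks, so that $|S|\le V$.

**Lemma 1.**

*(a) $\sum_{x\notin S}f_x^2\le CR\,Q(f)$.*

*(b) For every set $X$, $\sum_{x\in X}f_x^2\le C(|X|^{2/d}Q(f))^{d/(d+2)}$. Consequently $Q(f)\ge c\min(R^{-1},|S|^{-2/d})$.*

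*(c) If $Q(f)\le E$ and $ER^2/\mu\in[\frac12,2]$, then $|S|\ge\omega(\mu/E)^{d/2}-CR^{d-1/4}$.*

*Proof.* (a) An incoherent block has a link with $|f_x|\le|f_x-A_{xx'}f_{x'}|$. Join any site $z$ of the block to $x$ by at most $db$ steps. By Cauchy–Schwarz, $f_z^2$ is at most $Cb$ times the block's contribution to $Q$. Sum over $z$ and use $b^{d+1}\le R$.

(b) Combine Hölder's inequality with the lattice Gagliardo–Nirenberg inequality $\|f\|_{2+4/d}^{2+4/d}\le CD(|f|)$ and Eq. (8). The consequence follows by taking $X=S$ and adding (a).

(c) We may assume $|S|\le2^d\omega R^d$. Put $t=R^{-d/2-1/4}$ and $u=(|f|-t)_+$. By (a),

$$\|u-|f|\|^2\le t^2|S|+C/R\le CR^{-1/2}.$$

The multilinear interpolation $\tilde u$ satisfies $\int|\nabla\tilde u|^2\le D(u)\le E$. Its $L^2$ norm differs from $\|u\|$ by at most $C/R$. Thus $\Omega=\{\tilde u>0\}$ has $\lambda_\Omega\le(1+CR^{-1/4})E$.

Suppose a cell $x+[0,1]^d$ meets $\Omega$. Then either $|f_x|>t/2$, or $|f|$ changes by more than $t/2d$ along an edge of the cell. By (a), the first case occurs for at most $CR^{d-1/2}$ sites outside $S$. The second occurs for at most $CE/t^2$ cells. So $\Omega$ is covered, up to volume $CR^{d-1/2}$, by the cells based in $S$. Now apply (F1). ∎

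**Proof of Theorem 1.** Let $\pi(E)=\mathbb P(\lambda(W_y)\le E)$. For $E$ as in Lemma 1(c),

$$\ln\pi(E)=-\nu\omega(\mu/E)^{d/2}+O(R^{d-c}).\tag{S2}$$

The upper bound follows from Lemma 1(c) and Eq. (S1). For the lower bound, ask that a ball of radius $(\mu/E)^{1/2}+C$ be balanced, and use Eq. (13). A rescaled copy of $\varphi$, multiplied by the spins of the ball, then has Rayleigh quotient at most $E$.

Let $\mathsf n(E)$ count the eigenvalues that are at most $E$. The torus contains $cN\ell^{-d}$ mutually non-adjacent windows, so $\mathsf n(E)$ dominates a binomial variable with that many trials and success probability $\pi(E)$.

Conversely, remove all windows with $\lambda(W_y)\le E+C\ell^{-2}$. By Eq. (10), the remaining set has lowest eigenvalue above $E$. By the min–max principle, $\mathsf n(E)$ is at most the number of removed sites. Hence

$$\mathbb E\,\mathsf n(E)\le CN\ell^d\,\pi(E+C\ell^{-2}).$$

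Choosing $R=(\mu/E)^{1/2}$ gives the density of states. For the second claim, choose $R$ with $\nu\omega R^d=(1-\theta)\ln N$, and take $E=(1\pm R^{-c'})\mu R^{-2}$ with $c'$ small. With the plus sign the binomial variable exceeds $N^\theta$ whp. With the minus sign $\mathbb E\,\mathsf n(E)=o(N^\theta)$. ∎

### II. The shape of a near-optimal vector

From now on $R$ is given by Eq. (3). Fix $\epsilon=R^{-c_0}$, with $c_0>0$ so small that $1/b$, $R^{-1/4}$ and the relative error for $\lambda_0$ in Theorem 1 are all $O(\epsilon^2)$.

**Lemma 2.** *Suppose a window has $V\le(1+2\epsilon)\omega R^d$ and supports a unit vector $f$ with $Q(f)\le(1+\epsilon)\mu R^{-2}$. Then there is a site $y$ with the following properties.*

*(a) Both $S$ and the union of the balanced blocks differ from $B_y(R)$ by a volume at most $C\sqrt\epsilon R^d$.*

*(b) $\||f|-\varphi_y\|\le R^{-c}$.*

*(c) If $d=2$, then $A_{xx'}f_xf_{x'}>0$ on every link of $B_y(R-R^{1-c})$.*

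*Proof.* The set $\Omega$ of Lemma 1 satisfies $|\Omega|\le(1+3\epsilon)\omega R^d$ and $\lambda_\Omega\le(1+2\epsilon)\mu R^{-2}$. By (F1), it differs from some $B_y(R)$ by a volume at most $C\sqrt\epsilon R^d$. The cells based in $S$ almost cover $\Omega$, so the bound on $V$ gives (a).

By Lemma 1(a,b), the mass of $f$ outside $B_y(R)$ is at most $C\eta$, where $\eta=\epsilon^{1/(d+2)}$. Let $\chi$ equal one on $B_y(R+2)$ and decrease linearly to zero over a further distance $\eta^{1/4}R$. Then

$$D(\chi|f|)^{1/2}\le D(|f|)^{1/2}+C\eta^{1/4}/R.$$

The interpolation $u$ of $\chi|f|$ is supported in the ball of radius $(1+2\eta^{1/4})R$. Its Rayleigh quotient exceeds the lowest eigenvalue of that ball by a factor of at most $1+C\eta^{1/4}$. Let $\hat\varphi$ be the normalized ground state of that ball. The spectral gap of the ball gives

$$u=\alpha\hat\varphi+h,\qquad \|h\|^2+R^2\|\nabla h\|^2\le C\eta^{1/4},\qquad \alpha=1+O(\eta^{1/4}).$$

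This proves (b). Bounding the energy of $u$ from below also gives

$$Q(f)-D(|f|)\le C\eta^{1/4}R^{-2}.\tag{S3}$$

Now let $d=2$. The Green function of a disc is logarithmic, so the average of $h$ over a unit cell is at most $C\sqrt{\ln R}\,\|\nabla h\|$ in modulus. Since $u$ is bilinear, its oscillation on a cell is at most $C\|\nabla h\|+CR^{-2}$. Therefore

$$\big||f_x|-\alpha\hat\varphi(x)\big|\le C\eta^{1/8}\sqrt{\ln R}\,/R\qquad\text{on }B_y(R).$$

It follows that $|f_x|\ge c\eta^{1/10}/R$ on $B_y(R-\eta^{1/10}R)$. A link there with $A_{xx'}f_xf_{x'}<0$ would contribute at least $c\eta^{1/5}R^{-2}$ to the last sum in Eq. (8). This contradicts Eq. (S3). ∎

### III. Exclusion of resonances between droplets

Put $n=\lceil L^{1/4}\rceil$, $\delta=e^{-\sqrt n}$ and $E_j=(1+j\epsilon/4d)\mu R^{-2}$.

Call $W_y$ *rich* if $V\ge(1-\epsilon)\omega R^d$. By Eq. (S1), this has probability at most $N^{-1+o(1)}$. A window that is not rich has $\lambda(W_y)\ge E_4$, by Lemma 1(c). This remains true after any one link is flipped, because a flip changes $V$ by at most $b^d\le R$.

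Write $\Lambda=\Lambda_y(n)$. Call the site $y$ *regular* if three conditions hold:

1. $W_y$ is rich and $\lambda(\Lambda)\le E_1$.
2. No rich window $W_z\subset\Lambda_y(2n)$ is disjoint from $W_y$.
3. All windows in $\Lambda_y(2n)$ have $V\le(1+\epsilon)\omega R^d$.

Regularity depends only on the links of $\Lambda_y(2n)$.

**Lemma 3.** *Suppose $y$ is regular. Then $\lambda(\Lambda\setminus\Lambda_y(3\ell))\ge E_3$, and the second eigenvalue on $\Lambda$ exceeds $E_2$. Both statements survive the flip of any one link.*

*Proof.* The first statement follows from Eq. (10) and condition 2. By Eq. (11), eigenvectors with eigenvalue at most $E_2$ then decay away from $\Lambda_y(3\ell)$ on the scale $\xi=CR/\sqrt\epsilon\le\ell R^{-c}$.

Suppose there were two orthonormal such eigenvectors, $f_1$ and $f_2$. Lemma 2 would apply to the normalized restrictions to $W_y^+$ of $f_1$, $f_2$ and $f_3=(f_1+f_2)/\sqrt2$. By its parts (a) and (b), the three moduli agree up to $o(1)$ in norm. Then $\sum|f_1f_2|=1-o(1)$. But $f_1f_2=f_3^2-(f_1^2+f_2^2)/2$ gives $\sum|f_1f_2|=o(1)$, a contradiction. ∎

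The next argument counts link flips and uses the fact that a lattice eigenvector cannot decay too fast. Both ideas come from the study of Bernoulli potentials [18].

**Lemma 4.** *For every interval $I$ of length $2\delta$,*

$$\mathbb P\big(y\text{ regular},\ \lambda(\Lambda)\in I\big)\le N^{-1-1/(16d)+o(1)}.$$

*Proof.* Take a configuration $A$ in this event, with eigenvalue $\lambda$ and unit ground state $f$ on $\Lambda$. Let $T_r$ be the mass of $f$ outside $\Lambda_y(r)$. Set $r_k=k\lceil\ln^3N\rceil$ for $1\le k\le n^{1/4}$. Lemma 3 and Eq. (11) give

$$T_{r_{k+1}}\le N^{-10}T_{r_k}.\tag{S4}$$

*Step 1: the tail does not vanish.* Take a site $x$ on a face of $\Lambda_y(r+1)$, with $r+1<n$. The eigenvalue equation at its outward neighbour expresses $f_x$ through at most $2d$ values outside that cube. Hence $T_r\le CT_{r+1}$. Since $T_0=1$, we get $T_{r_k}\ge e^{-Cn^{1/3}}\gg\delta$.

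*Step 2: the tail contains soft links.* By condition 3, every cube of side $C_1R$ in $\Lambda$ contains a frustrated plaquette, if $C_1$ is large enough. From a site $x\in\Lambda\setminus\Lambda_y(r_k+C_1R)$, walk to such a plaquette and around it. This takes at most $CR$ steps and can be done inside $\Lambda\setminus\Lambda_y(r_k)$.

A link that is not soft has $A_ef_zf_{z'}>0$, and the moduli at its ends have ratio at most $4d$. The walk must therefore meet a soft link, and the first one has $a_e\ge e^{-CR}f_x^2$. Each link is reached from at most $CR^d$ sites. By Step 1, the soft links outside $\Lambda_y(r_k)$ thus satisfy

$$\sum a_e\ge e^{-CR}T_{r_k}=N^{-o(1)}T_{r_k}.$$

Call $(k,e)$ *admissible* if $e$ is such a link and $a_e\ge T_{r_k}/N$. There are only $O(N^{1/4})$ links in $\Lambda$, so the last restriction removes a negligible part of the sum. Give the pair the weight $a_e/T_{r_k}$. The total weight of admissible pairs is then at least $n^{1/4}N^{-o(1)}$.

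*Step 3: the effect of a flip.* Flip an admissible link $e$, and use primes for the new configuration. Equation (12), and $f'$ used as a trial vector for $A$, give

$$a_e/5d\le\lambda-\lambda'\le2a'_e.$$

Both $\lambda$ and $\lambda'$ are at most $E_1$. By Lemma 3, both second eigenvalues exceed $E_1+R^{-3}$. We also have $\|(\bar L'-\lambda)f\|=2\sqrt{a_e}$ and $\|(\bar L-\lambda')f'\|=2\sqrt{a'_e}$ on $\Lambda$. For a suitable sign of $f'$, it follows that

$$\|f-f'\|\le3R^3\min(a_e,a'_e)^{1/2}.$$

Thus $a_e/a'_e$, $T_{r_k}/T'_{r_k}$ and their inverses are at most $CR^6$. Consequently

$$N^{-2}T'_{r_k}\le\sup I-\lambda'\le NT'_{r_k}.$$

Equation (S4) also holds for $A'$, so $A'$ determines $k$. The total weight of all triples $(A,k,e)$ that lead to a given $A'$ is therefore at most

$$CR^{12}\sum_e a'_e/T'_{r_k}\le CR^{12},$$

where the sum runs over links outside $\Lambda_y(r_k)$.

*Step 4: counting.* We have $\mathbb P(A)\le C\,\mathbb P(A')$, and $W_y$ is still rich in $A'$. Summing the weights in two ways gives

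$$n^{1/4}N^{-o(1)}\,\mathbb P(y\text{ regular},\ \lambda(\Lambda)\in I)\le CR^{12}\,\mathbb P(W_y\text{ rich}).\qquad∎$$

**Proof of Theorem 2.** The following statements hold whp. Distances are in the sup norm.

- $\lambda_0+\delta\le E_1$, by Theorem 1.
- All windows have $V\le(1+\epsilon)\omega R^d$, by Eq. (S1).
- No two disjoint rich windows have centres within distance $4n$. The expected number of such pairs is at most $N^{-1+o(1)}n^d$.
- No two regular sites at distance above $4n$ have values of $\lambda(\Lambda_y(n))$ within $\delta$ of each other. By independence and Lemma 4, the expected number of such pairs is at most $N^{-1/(16d)+o(1)}$.

Choose a maximal disjoint family of rich windows $W_{y_i}$. Put $\Lambda_i=\Lambda_{y_i}(n)$ and $X=\bigcup_i\Lambda_{y_i}(3\ell)$. Equation (10) gives $\lambda(\mathbb T\setminus X)\ge E_3$, so every ground state decays away from $X$ on the scale $\xi$.

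In particular, $\psi$ has norm at most $\delta^2$ outside $\bigcup_i\Lambda_i$. Its restriction to each $\Lambda_i$ solves the eigenvalue equation there with an error of norm at most $\delta^2$. If this restriction has norm at least $\delta$, then $\lambda_0\le\lambda(\Lambda_i)\le\lambda_0+\delta$, and $y_i$ is regular.

Exactly one index $i$ can have this property, and it is the same for all ground states. The gap in Lemma 3 now shows that $\lambda_0$ is simple. Outside $\Lambda_i$ we have $|\psi_x|\le\delta$, which is the last claim of the theorem.

The mass of $\psi$ outside $\Lambda_{y_i}(4\ell)$ is at most $e^{-R^c}$. Apply Lemma 2 to the normalized restriction of $\psi$ to $W^+_{y_i}$. This gives the centre $y$ and the profile.

By Lemmas 2(a) and 1(b), $\lambda(W^+_{y_i}\setminus B_y(R))\ge R^{-2+c}$. Use Eq. (11) once more, with $X$ equal to the complement of this set. It bounds the mass outside $B_y(R+R^{1-c})$ by $e^{-R^c}$, for a smaller $c$. Moreover, the mass outside $\Lambda_{y_i}(2\ln^3N)$ is at most $N^{-9}$. Cauchy–Schwarz, applied inside and outside this cube, gives the stated bound on $\sum|\psi_x|$. ∎

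These properties, including the conclusions of Lemma 2, are gauge invariant. We can therefore choose $y$ as a function of the gauge class.

### IV. The local law of the signs

Fix $g$ and $\eta$, and take $\gamma$ from (F2). Call a balanced block *atypical* if the average of $g$ over its spins differs from $\langle g\rangle^+$ by more than $\eta$. Let $V'$ be the volume of the atypical blocks in a window.

A block is balanced and atypical with probability at most $\exp[-(\nu+\gamma-C/b)b^d]$. Summing over the three possible states of each block gives

$$\mathbb P(\nu V+\gamma V'\ge t)\le\exp[CR^d/b-(1-C/b)t].$$

Whp, every window therefore satisfies $\nu V+\gamma V'\le(1+o(1))\ln N$.

In the window that carries $\psi$, Lemma 2(a) gives $\nu V\ge(1-o(1))\ln N$. Hence $V'=o(R^d)$. All but a fraction $o(1)$ of $B_y(R)$ is thus covered by coherent blocks that are not atypical. On these blocks, $\varsigma$ is the block's spin configuration up to reversal.

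Block boundaries occupy a fraction $O(1/b)$ of the volume. Since $\eta$ is arbitrary, this proves Theorem 3 for uniform weights. For the weights $\psi_x^2$, first replace them by $\varphi_y(x)^2$, using Theorem 2. The new weights are at most $CR^{-d}$ and vary by $o(R^{-d})$ within a block, so the same conclusion follows. ∎

### V. Absence of domain walls in the plane

Let $d=2$, and take $w=R^{1-c}$ with $c$ small. Whp the tail bound of Theorem 2 holds outside $B_y(R+w)$, and Lemma 2(c) holds on the *core* $B_y(R-w)$. In parts a–c we assume $K>K_c$.

**a. The selection of the droplet has polynomial cost.** For each site $z$, let $U_z$ be the graph induced by $B_z(R+2w)$. Let $E_*$ be the smallest $E$ with $\mathbb P(\lambda(U_z)\le E)\ge R^3/N$. There are $cN/R^2$ disjoint translates of $U_z$, so $\lambda_0\le E_*$ whp.

Let $\mathcal D_z$ be the event that flipping some link of $U_z$ makes $\lambda(U_z)<E_*$. This event depends only on the frustrated plaquettes of $U_z$. A union bound over links gives

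$$\mathbb P(\mathcal D_z)\le CR^5/N.\tag{S5}$$

We claim that $\mathcal D_y$ holds whp at the true centre. Indeed,

$$cR^{-2}\le\lambda_0\|\psi\|_1=\langle\varsigma,\bar L\psi\rangle\le2\!\!\sum_{A_{xx'}\psi_x\psi_{x'}\le0}\!\!\big(|\psi_x|+|\psi_{x'}|\big).$$

Links outside $B_y(R+w)$ contribute at most $Ce^{-R^c}$. So some soft link touching that ball has $a_e\ge cR^{-8}$. By Eq. (12), flipping it produces a trial vector with Rayleigh quotient at most $\lambda_0-cR^{-8}$. Truncating this vector to $U_y$ changes the quotient by at most $Ce^{-R^c}$, which proves the claim.

**b. Frustration near the boundary cannot force a wall.** Fix a deterministic $z$. Let $G$ be the planar dual of $U_z$, including the outer vertex $o$. Let $\Gamma$ consist of the dual edges that cross negative links.

Condition on the frustrated plaquettes. Then $\Gamma$ has the law in (F4), with $\tanh J=p/(1-p)$. The set $F$ consists of the frustrated plaquettes, together with $o$ if their number is odd. The assumption $K>K_c$ is equivalent to $J<K_c$.

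Let $H$ be the subgraph induced by the plaquettes in $B_z(R-w)$, and let $\partial H$ be its vertices that have a neighbour outside $H$. Assume that $F$ avoids $H$. By Griffiths' inequality and (F3), $\langle\sigma_u\sigma_v\rangle_H\le e^{-\tau|u-v|}$ for some $\tau>0$. Put

$$\rho(u,v)=\langle\sigma_F\sigma_u\sigma_v\rangle_G\big/\langle\sigma_F\rangle_G.$$

Two vertices $u,v\in\partial H$ are joined through $o$ by a path of length at most $Cw$. Griffiths' inequalities give

$$\rho(u,v)\le\langle\sigma_u\sigma_v\rangle_G^{-1}\le e^{Cw}\qquad(u,v\in\partial H).\tag{S6}$$

Next take $u\in H\setminus\partial H$ and $v\in H$ with $v\ne u$. Consider an edge set whose odd vertices are $F\triangle\{u,v\}$. By parity, it connects $u$ inside $H$ to $v$ or to $\partial H$. A union bound with Eq. (14) gives an inequality of Simon's type [19]:

$$\rho(u,v)\le\sum_{u'\in\partial H\cup\{v\}}e^{-\tau|u-u'|}\rho(u',v).\tag{S7}$$

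Call a vertex of $H$ *deep* if its distance from $\partial H$ is at least $C_2w$, with $C_2$ large. Equations (S6) and (S7) give $\rho(u,v)\le1$ for deep $u$ and $v\in\partial H$. Since $\rho$ is symmetric and $\rho(v,v)=1$, a second use of Eq. (S7) gives $\rho(u,v)\le2$ for any two deep vertices.

By Eq. (14), two deep vertices are then connected in $\Gamma\cap H$ with conditional probability at most $2e^{-\tau|u-v|}$. This bound is uniform in $F$. Combine it with Eq. (S5) and sum over $z$. The probability that the true droplet contains a deep path of $\Gamma$ with diameter at least $w$ is at most

$$o(1)+CR^9e^{-cw}\longrightarrow0.$$

**c. Coupling to the plus state.** Put $r=R-C_3w$, with $C_3$ so large that $B_y(r)$ is deep. By planar duality, whp each of the annuli

$$B_y(r)\setminus B_y(r-3w)\qquad\text{and}\qquad B_y(r-4w)\setminus B_y(r-7w)$$

contains a circuit of positive links surrounding $y$.

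Condition on the gauge class of the whole torus, which fixes $y$. Choose a representative $\tilde A$ that is positive on the core, and write $A=\tilde A^s$. On the core, $s$ has ferromagnetic couplings $K$, and $\varsigma=\pm s$.

Reveal $s$ from the outside, up to the outermost such circuit in the first annulus. The spins on this circuit are equal, and after a global reversal they are plus. Inside it, $s$ is exactly the pure Ising model with plus boundary condition.

Couple this model monotonically to the plus state. By (F3), the two disagree somewhere in $B_y(r-4w)$ with probability at most $CR^2e^{-cw}$. This is the coupling in Theorem 4.

For $K<K_c$ no circuit is needed. Whatever the spins outside the core, the law inside lies between those with plus and minus boundary conditions, and (F3) again gives the coupling.

**d. The order parameters.** For $K\ne K_c$, the coupling, Theorem 2 and the mean ergodic theorem give $|\sum_x\psi_x|\psi_x||\to m^*$. The explicit form in Eq. (5) follows from $\sinh2K=(1-2p)/[2p(1-p)]$.

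At $K=K_c$, apply Theorem 3 to the modulus of the average sign in a square of side $j$. Because $\varphi_y^2$ varies slowly, the limit bounds the weighted magnetization from above. It tends to $m^*=0$ as $j\to\infty$.

For the upper bound in Eq. (6), apply Theorem 3 to the event that the cluster of a site reaches distance $j$. Any cluster with a site failing this event has at most $Cj^2$ sites, and hence weight $o(1)$. Letting $j\to\infty$ bounds both maxima by $\Theta+o(1)$. This settles the case $K\le K_c$, where $\Theta=0$.

For $K>K_c$, consider the sites of $B_y(r-7w)$ that belong to an infinite plus cluster of the coupled sample. Each is joined by a plus path to the circuit in the second annulus. They therefore all belong to one sign cluster of $\psi$. By the ergodic theorem their weight tends to $\Theta$, for either choice of weights. This completes the proof of Theorem 4. ∎

## References

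1. G. Iannelli, P. Villegas, T. Gili and A. Gabrielli, *Topological symmetry breaking in antagonistic dynamics*, arXiv:2504.00144.
2. I. M. Lifshitz, Adv. Phys. **13**, 483 (1964).
3. M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **32**, 721 (1979).
4. A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media* (Springer, 1998).
5. J. Ding and C. Xu, *Localization for random walks among random obstacles in a single Euclidean ball*, arXiv:1807.08168.
6. S. Nakamura, Ann. Henri Poincaré **1**, 823 (2000); F. Klopp, S. Nakamura, F. Nakano and Y. Nomura, *ibid.* **4**, 795 (2003); L. Erdős and D. Hasler, arXiv:1101.2139.
7. M. Randeria, J. P. Sethna and R. G. Palmer, Phys. Rev. Lett. **54**, 1321 (1985).
8. H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981); *Statistical Physics of Spin Glasses and Information Processing* (Oxford, 2001).
9. L. H. English, D. J. Williamson and S. D. Bartlett, *Thresholds for post-selected quantum error correction from statistical mechanics*, arXiv:2410.07598.
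10. L. Onsager, Phys. Rev. **65**, 117 (1944); C. N. Yang, Phys. Rev. **85**, 808 (1952).
11. E. Abbe and E. Boix, arXiv:1806.03227; Y. Polyanskiy and Y. Wu, arXiv:1806.04195.
12. L. Brasco, G. De Philippis and B. Velichkov, Duke Math. J. **164**, 1777 (2015).
13. T. Bodineau, Probab. Theory Relat. Fields **135**, 153 (2006); M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015); A. Raoufi, Ann. Probab. **48**, 760 (2020).
14. S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge, 2017).
15. J. Bricmont, J. L. Lebowitz and C.-E. Pfister, J. Stat. Phys. **26**, 313 (1981); J. T. Chayes, L. Chayes and R. H. Schonmann, *ibid.* **49**, 433 (1987).
16. A. Coniglio, C. R. Nappi, F. Peruggi and L. Russo, Commun. Math. Phys. **51**, 315 (1976); H.-O. Georgii, O. Häggström and C. Maes, in *Phase Transitions and Critical Phenomena*, Vol. 18 (Academic Press, 2001).
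17. M. Aizenman, Commun. Math. Phys. **86**, 1 (1982). For the version with a subgraph, see the second paper of Ref. [13], and H. Duminil-Copin, S. Goswami and A. Raoufi, arXiv:1808.00439, Sec. 2.2.
18. J. Bourgain and C. E. Kenig, Invent. Math. **161**, 389 (2005); J. Ding and C. K. Smart, *ibid.* **219**, 467 (2020).
19. B. Simon, Commun. Math. Phys. **77**, 111 (1980).
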